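\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Loop}{\mathscr{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\diminf}{\underline{\dim}}
\DeclareMathOperator{\dimsup}{\overline{\dim}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{The dimensions of L\'evy looptrees and L\'evy maps:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must one know about a L\'evy map in order to find its dimensions? Kortchemski and Marzouk proved that the Hausdorff, packing and Minkowski dimensions of a L\'evy looptree are given by the Blumenthal--Getoor exponents of the coding process, and that those of a L\'evy map are twice as large. We give a short proof of both theorems under the same assumptions. The variance of the label increments is a distance, which forces labels at different scales to be weakly correlated, and the hardest step then follows from Gaussian concentration.
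\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this note is to give a new proof of the two main theorems of Kortchemski \& Marzouk~\cite{KM25}, on the fractal dimensions of L\'evy looptrees and L\'evy maps. We take from that work the definition of these spaces, and none of its estimates.

\subsection{Motivation and literature}

\paragraph{Brownian and stable spaces.}
Le~Gall~\cite{LG07} showed that the subsequential scaling limits of uniform $2p$-angulations have Hausdorff dimension $4$. For maps whose face degrees are attracted to a stable law with index $\alpha\in(1,2)$, Le~Gall \& Miermont~\cite{LGM11} found the dimension $2\alpha$, and Curien, Miermont \& Riera~\cite{CMR25} have since proved that the limit is unique. These maps are built from Gaussian labels on the stable looptrees of Curien \& Kortchemski~\cite{CK14}, which have dimension $\alpha$.

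\paragraph{Beyond self-similarity.}
Duquesne \& Le~Gall~\cite{DLG05} computed the dimensions of general L\'evy trees. Marzouk~\cite{Mar24} attached a labelled looptree to any path with no negative jump. Blanc-Renaudie~\cite{BR22} obtained by stick-breaking the dimensions of the looptrees of inhomogeneous continuum random trees. General L\'evy looptrees and maps were treated in~\cite{KM25}, which contains the only proof that we know for the maps. The main obstacle is that a single loop can span many scales, so that the ancestors of a point, which were used in~\cite{LGM11}, may be too sparse to control the distances around it.

\subsection{Main results}

\subsubsection*{The coding process}

Let $X$ be a L\'evy process with no negative jump and with infinite variation. Its Laplace exponent is
\[\psi(\lambda)=\log\E[\e^{-\lambda X_1}]=\psi'(0)\lambda+\beta\lambda^2+\int_0^\infty(\e^{-\lambda x}-1+\lambda x)\,\pi(\dd x),\]
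where $\psi'(0)\in\R$, $\beta\ge0$ and $\int(x\wedge x^2)\pi(\dd x)<\infty$, and where $\beta>0$ or $\int_0^1x\,\pi(\dd x)=\infty$. The exponents of Blumenthal \& Getoor~\cite{BG61} are
\[\gamma=\liminf_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda}
\qquad\text{and}\qquad
\eta=\limsup_{\lambda\to\infty}\frac{\log\psi(\lambda)}{\log\lambda},
\qquad 1\le\gamma\le\eta\le2.\]
As in~\cite{KM25}, we assume that the characteristic function of $X_t$ is integrable for every $t>0$. The bridge of $X$ from $0$ to $0$ in unit time is then well defined. It has exchangeable increments, and its law on $[0,1/2]$ is absolutely continuous with respect to that of $X$, see~\cite{Kni96}. Shifting the bridge cyclically at its minimum gives the excursion $Y=(Y_t)_{t\in[0,1]}$, a nonnegative path with $Y_0=Y_1=0$. We set $Y_{0-}=0$. The looptree $\Loop$ and the L\'evy maps $M$ associated with $Y$ are defined in Section~\ref{sec:def}.

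\subsubsection*{Fractal dimensions}

Write $\dim_H$, $\dim_p$, $\diminf$ and $\dimsup$ for the Hausdorff, packing, lower Minkowski and upper Minkowski dimensions~\cite{Mat95}. The following are Theorems~1.1 and~1.2 of~\cite{KM25}.

\begin{thm}\label{thm:loop}
Almost surely, $\dim_H\Loop=\diminf\Loop=\gamma$ and $\dim_p\Loop=\dimsup\Loop=\eta$.
\end{thm}

\begin{thm}\label{thm:map}
Let $M$ be any L\'evy map associated with $Y$. Almost surely, $\dim_HM=\diminf M=2\gamma$ and $\dim_pM=\dimsup M=2\eta$.
\end{thm}

\subsubsection*{Techniques and comparison with the original proof}

As in~\cite{KM25}, we bound distances in the map from below by surrounding a typical time $u$ with a pair of times that both carry a low label. Our proof is shorter for three reasons.
\begin{enumerate}
\item We do not search for this pair along the label process. At each scale $2^{-k}$ we fix, without looking at the labels, one pair at looptree distance exactly $2^{-k}$ from $u$. By the triangle inequality, the correlations between the label increments are nonnegative and decay geometrically across scales. Gaussian concentration then provides enough low pairs (Lemma~\ref{lem:gauss}). This replaces the analysis of Brownian bridges in~\cite[Sections~4.4 and~4.5]{KM25}.
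\item We only estimate distances from $u$ to \emph{later} times, which suffices to bound the mass of a set by a function of its diameter. One first moment computation (Lemma~\ref{lem:good}) then replaces both the comparison of subordinators and the mirror symmetry in~\cite[Lemmas~4.6 and~4.7]{KM25}.
\item For the upper bounds we count exit times of $X$, instead of proving H\"older continuity in the time variable as in~\cite[Section~5.1]{KM25}.
\end{enumerate}

Several ingredients are borrowed. The Poisson description of the spine is taken from~\cite{DLG02}, and we combine it with first passage times and absolute continuity as in~\cite{KM25}. Lemma~\ref{lem:cactus} is a version of the cactus bound~\cite{LG07,CLGM13,LGM11}; its two-point form and its discrete argument are those of~\cite[Lemma~4.9]{KM25}. The variance of the labels is a resistance metric, whose comparison with the looptree distance appears in~\cite{Arc21,BR22}. Gaussian chaining is used on looptrees in~\cite{BR22,CMR25}, and coverings by stopping times are used in~\cite{DLG05,CK14}.

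\subsection{Scope and plan}

We prove the two theorems in full, but we do not recover the H\"older estimates that~\cite{KM25} obtains on the way. Section~\ref{sec:def} defines the spaces. Section~\ref{sec:spine} proves the estimate behind the lower bounds. Section~\ref{sec:dim} constructs the coverings and computes the dimensions.

\section{Labelled looptrees and their maps}\label{sec:def}

\subsection{The discrete coding}

By the bijection of~\cite{BDG04}, in the form given in~\cite[Section~2]{Mar24}, a pointed bipartite planar map $M^n$ with $n$ edges is coded by a looptree with integer labels on its vertices. Number the outer corners of the looptree by $0,\dots,n-1$ in contour order, with $n$ identified with $0$. Let $Z^n_i$ be the label of corner $i$ and let $W^n$ be the {\L}ukasiewicz path. We use two properties of this coding.
\begin{itemize}
\item[(a)] If two corners $i<j$ belong to the same vertex, then $W^n_i=W^n_j=\min_{[i,j]}W^n$.
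\item[(b)] The vertices of $M^n$ are those of the looptree and a vertex $v_*$ with label $\min Z^n-1$. Each edge of $M^n$ joins a corner to its \emph{successor}, which is the next corner in cyclic order with a smaller label, or $v_*$ if there is none. The label of the successor is smaller by exactly~$1$.
\end{itemize}
In particular the labels are $1$-Lipschitz on $M^n$. Let $D^n(i,j)$ be the distance in $M^n$ between the vertices of the corners $i\le j$. Following successors from both corners gives
\begin{equation}\label{eq:discrete}
D^n(i,j)\le Z^n_i+Z^n_j-2\min_{[i,j]}Z^n+2.
\end{equation}

\subsection{The continuum looptree and its labels}

Write $|\cdot|$ for the Lebesgue measure of a set. For $v\le t$, let
\[m_v^t=\inf_{[v,t]}Y,\qquad R_v^t=(m_v^t-Y_{v-})^+,\qquad C_t=|\{m_v^t: v\in[0,t]\}|,\]
and set $R_v^t=0$ for $v>t$. Each jump time $v$ codes a loop of length $\Delta Y_v$, on which $R_v^t$ is the position of $t$. Put $\|x\|_v=\min(|x|,\Delta Y_v-|x|)$. The looptree $\Loop$ is the quotient of $[0,1]$ by the continuous pseudo-distance
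\begin{equation}\label{eq:d}
d(s,t)=d_C(s,t)+\sum_v\|R_v^s-R_v^t\|_v,
\qquad\text{where}\quad d_C(s,t)=C_s+C_t-2\inf_{[s,t]}C,
\end{equation}
and where the sum runs over all jump times. This is the definition in~\cite{Mar24,KM25}, where the nonzero terms are grouped according to the position of $v$ relative to the last common ancestor of $s$ and~$t$.

Given $Y$, the label process is $Z_t=3^{-1/2}Z^C_t+\sum_vB_v(R_v^t)$. Here $Z^C$ is a centred Gaussian process with $\E[(Z^C_s-Z^C_t)^2]=d_C(s,t)$, each $B_v$ is a Brownian bridge of duration $\Delta Y_v$, and all these processes are independent. Thus $Z$ is conditionally a centred Gaussian process, with
\[\rho(s,t):=\E[(Z_s-Z_t)^2\mid Y]=\frac13\,d_C(s,t)+\sum_vf_v(\|R_v^s-R_v^t\|_v),
\qquad f_v(x)=x\Bigl(1-\frac{x}{\Delta Y_v}\Bigr).\]
On $[0,\Delta Y_v/2]$ the function $f_v$ is increasing, concave, and lies between $x/2$ and $x$. Hence $\rho$ is a pseudo-distance and
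\begin{equation}\label{eq:rho}
d/3\le\rho\le d.
\end{equation}
Since $2\Cov(Z_u-Z_s,Z_u-Z_t\mid Y)=\rho(u,s)+\rho(u,t)-\rho(s,t)$, the triangle inequality for $\rho$ gives
\begin{equation}\label{eq:cov}
0\le\Cov(Z_u-Z_s,Z_u-Z_t\mid Y)\le\min(\rho(u,s),\rho(u,t)).
\end{equation}

It is convenient to read $d$ on the vertical axis. For fixed $t$, the nondecreasing function $v\mapsto m_v^t$ jumps over the disjoint intervals $J_v^t=(Y_{v-},Y_{v-}+R_v^t)$. The set $K^t=[0,Y_t]\setminus\bigcup_vJ_v^t$ therefore has measure $C_t$. Define
\[\Lambda_t(y)=|K^t\cap[y,\infty)|+\sum_{v\le t}\bigl\||J_v^t\cap[y,\infty)|\bigr\|_v.\]

\begin{lem}\label{lem:formula}
Let $s<t$ and $m=m_s^t$. Then $d(s,t)=\Lambda_s(m)+\Lambda_t(m)$. Moreover $\Lambda_s(m)\le Y_s-m$ and $\Lambda_t(m)\le Y_{t-}-m$.
\end{lem}

\begin{proof}
For $v\le s$ we have $J_v^t=J_v^s\cap[0,m)$, while for $s<v\le t$ the interval $J_v^t$ lies above $m$. This identifies the sum in~\eqref{eq:d} with the sums in $\Lambda_s(m)$ and $\Lambda_t(m)$. For the same reason, $K^w\cap[0,m]$ does not depend on $w\in[s,t]$. Its measure is $\inf_{[s,t]}C$, because $K^w$ has no mass above $m$ when $Y_w$ or $Y_{w-}$ achieves the infimum $m$. Hence $d_C(s,t)=|K^s\cap[m,\infty)|+|K^t\cap[m,\infty)|$, and the identity follows. The two bounds come from $\|x\|_v\le|x|$ and from $\|\,|J_t^t|\,\|_t=0$.
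\end{proof}

\subsection{L\'evy maps}

Consider random pointed maps $M^n$ and a sequence $c_n\to\infty$ such that, in distribution,
\begin{equation}\label{eq:cv}
\bigl(c_n^{-1}W^n_{\lfloor nt\rfloor},\,(2c_n)^{-1/2}Z^n_{\lfloor nt\rfloor}\bigr)_{t\in[0,1]}\longrightarrow(Y,Z).
\end{equation}
The first coordinate converges for the Skorokhod $J_1$ topology, and the second one converges uniformly to a continuous version of $Z$. A \emph{L\'evy map} $M$ is any subsequential Gromov--Hausdorff limit in distribution of $(2c_n)^{-1/2}M^n$. The models of~\cite[Section~2.3]{KM25} satisfy~\eqref{eq:cv} as part of their construction, which rests on~\cite[Theorem~7.9]{Mar24}. We use no other property of them.

By~\eqref{eq:discrete}, the functions $(2c_n)^{-1/2}D^n(\lfloor ns\rfloor,\lfloor nt\rfloor)$ are tight for the uniform topology, with continuous limits. After a further extraction and by Skorokhod's representation theorem, we may assume that~\eqref{eq:cv} holds almost surely, and that these functions converge uniformly to a pseudo-distance $D$. Every vertex but $v_*$ has a corner, so $M$ is the quotient of $[0,1]$ by $D$. Furthermore,
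\begin{equation}\label{eq:Dupper}
D(s,t)\le Z_s+Z_t-2\min_{[s,t]}Z\qquad\text{for } s\le t.
\end{equation}

\subsection{Reduction to a centred process}\label{ssec:centred}

Choose $\lambda_0>0$ such that $q=\psi'(\lambda_0)>0$. Tilt the law of $X$ by the martingale $\exp(-\lambda_0X_t-t\psi(\lambda_0))$, then add an independent Poisson process with rate $q$. The result is a L\'evy process with no negative jump, with infinite variation, and with Laplace exponent
\[\lambda\mapsto\psi(\lambda_0+\lambda)-\psi(\lambda_0)-q(1-\e^{-\lambda}).\]
It is centred and has the same exponents $\gamma$ and $\eta$. The Poisson process vanishes on $[0,1/2]$ with positive probability, so on this interval the law of $X$ is absolutely continuous with respect to that of the new process.

\emph{From now on $X$, $\psi$, $\beta$ and $\pi$ refer to this centred process}, while $Y$ is unchanged. In particular $\psi$ is increasing. The two halves of the original bridge have the same increments in law, so we have the following transfer principle.
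\begin{itemize}
\item[(T)] The path $Y$ is a concatenation of three pieces. Each is cut out of one of two paths whose laws are absolutely continuous with respect to that of $(X_t)_{t\in[0,1/2]}$.
\end{itemize}

\section{Cutting the spine of a typical point}\label{sec:spine}

All the lower bounds will follow from the next result.

\begin{prop}\label{prop:lower}
Almost surely, for Lebesgue almost every $u\in(0,1)$, for every $k$ large enough and every $t\in[0,1]$ with $t>u+1/\psi(2^k/k^2)$, we have
\[d(u,t)\ge2^{-k}\qquad\text{and}\qquad D(u,t)\ge2^{-(k+\sqrt k)/2}.\]
\end{prop}

We construct the separating pairs in Section~\ref{ssec:cuts} and locate them in time in Section~\ref{ssec:time}. We prove the proposition in Section~\ref{ssec:map}, using a Gaussian lemma whose proof is in Section~\ref{ssec:gauss}.

\subsection{Cuts at a prescribed distance}\label{ssec:cuts}

Fix a time $u$ at which $Y$ is continuous, and drop the superscript $u$ from $R_v^u$, $J_v^u$ and $K^u$. The loops with $R_v>0$ form the spine from $u$ to the root. Such a loop has a right side of length $R_v$ and a left side of length $L_v=Y_v-m_v^u=\Delta Y_v-R_v$. Define
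\[\ell(y)=|K\cap[y,\infty)|+\sum_{v\le u:\,R_v>0}\min\bigl(L_v,|J_v\cap[y,\infty)|\bigr).\]
This function is continuous, nonincreasing, and vanishes at $Y_u$. Also $\ell\le\Lambda_u$, since $\|x\|_v\ge\min(L_v,x)$ for $0\le x\le R_v$.

Let $0<r<\ell(0)$ and let $y\in(0,Y_u)$ be the largest level such that $\ell(y)=r$. As $Y$ has no negative jump, the set $\{v:Y_{v-}>y\}$ is open. Let $(g,b)$ be its connected component containing $u$, so that
\begin{equation}\label{eq:gb}
Y_{g-}\le y=Y_{b-}\qquad\text{and}\qquad Y_{v-}>y\quad\text{for every }v\in(g,b).
\end{equation}
Put $z=m_g^u-y\ge0$, and define a time $a$ as follows.
\begin{itemize}
\item If $z=0$, then $Y_g=y$ by~\eqref{eq:gb}, and we set $a=g$.
\item If $z>0$, then $z\le R_g$ by~\eqref{eq:gb}. Also $z\le L_g$, for otherwise $\ell$ would be constant on $[y,m_g^u-L_g]$ and $y$ would not be maximal. Thus $Y_g\ge m_g^u+z$, and we set $a=\inf\{v\ge g:Y_v<m_g^u+z\}$.
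\end{itemize}
In both cases, the absence of negative jumps gives
\begin{equation}\label{eq:a}
g\le a<u,\qquad Y_a=m_g^a=m_g^u+z,\qquad m_a^u=m_g^u.
\end{equation}
We call $(a,b)$ the \emph{cut} at distance $r$ from $u$. Informally, $a$ and $b$ code the same point of the spine when $z=0$. Otherwise they lie on the two sides of the loop $g$.

\begin{lem}\label{lem:cut}
We have $d(u,a)=d(u,b)=r$, and $d(u,t)\ge r$ for every $t\ge b$.
\end{lem}

\begin{proof}
Compare the terms of $\Lambda_u(y)$ and $\ell(y)$. An interval $J_v$ with $v>g$ lies above $m_g^u$ and contributes $\min(L_v,R_v)$ to both. One with $v<g$ lies below $y$ and contributes nothing. Finally $J_g$ contributes $z$ to both. Hence $\Lambda_u(y)=r$ and $\Lambda_u(m_g^u)=r-z$. Moreover $\Lambda_a(m_g^u)=z$, because $(m_g^u,Y_a)\subset J_g^a$ and $2z\le\Delta Y_g$.

Now apply Lemma~\ref{lem:formula}. By~\eqref{eq:a} we get $d(a,u)=z+(r-z)$. Since $m_u^b=y=Y_{b-}$, we get $d(u,b)=r+0$. For $t\ge b$, we get $d(u,t)\ge\Lambda_u(m_u^t)\ge\ell(m_u^t)\ge\ell(y)=r$.
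\end{proof}

\subsection{The time needed to reach a cut}\label{ssec:time}

Let $(a_k,b_k)$ be the cut at distance $2^{-k}$ from $u$, and note that $b_k$ is nonincreasing in $k$. Say that $u$ is \emph{good} if $Y$ is continuous at $u$, if $\ell(m_{u-\varepsilon}^u)>0$ for every small $\varepsilon>0$, and if
\[b_k-u\le1/\psi(2^k/k^2)\qquad\text{for every $k$ large enough.}\]
For $y\ge m_{u-\varepsilon}^u$, the value $\ell(y)$ is determined by $Y_u-y$ and the increments of the path on $[u-\varepsilon,u]$. Being good thus depends only on the increments in an arbitrarily small neighbourhood of $u$, and it makes sense for any path with no negative jump.

\begin{lem}\label{lem:good}
Almost surely, Lebesgue almost every $u\in(0,1)$ is good for $Y$.
\end{lem}

We need three classical facts about the centred process $X$, whose running supremum we denote by $S$.
\begin{itemize}
\item[(F1)] $S_t>0$ for every $t>0$ almost surely~\cite[Corollary~VII.5]{Ber96}.
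\item[(F2)] If $T_x=\inf\{t:X_t<-x\}$, then $\E[\e^{-\psi(\lambda)T_x}]=\e^{-\lambda x}$~\cite[Theorem~VII.1]{Ber96}.
\item[(F3)] At each jump time $t$ of $S$, record the local time at the supremum, the undershoot $S_{t-}-X_{t-}$ and the overshoot $S_t-S_{t-}$. For a suitable normalisation of the local time, these triples $(\tau_i,L_i,R_i)$ form a Poisson point process with intensity $\dd\tau\otimes\nu$, where
\[\int f\,\dd\nu=\int_0^\infty\pi(\dd x)\int_0^xf(x-w,w)\,\dd w.\]
In the local time scale, $S$ becomes $H_\tau=\beta\tau+\sum_{\tau_i\le\tau}R_i$. See~\cite[Lemma~1.1.2 and Equation~96]{DLG02}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
By (T), stationarity and Fubini's theorem, it suffices to show that $u=0$ is almost surely good for the two-sided process $(X_t)_{t\in\R}$. The process $(-X_{(-t)-})_{t\ge0}$ is a copy of $X$, independent of $(X_t)_{t\ge0}$. Its undershoots and overshoots are the side lengths $L_v$ and $R_v$ of the loops of the spine. Apply (F3) to it and set $A_\tau=\beta\tau+\sum_{\tau_i\le\tau}L_i\wedge R_i$. The definition of $\ell$ then reads
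\begin{equation}\label{eq:ellA}
\ell(-H_{\tau-}-w)=A_{\tau-}+w\qquad\text{for } \tau>0 \text{ and } 0\le w\le A_\tau-A_{\tau-}.
\end{equation}
Since $\beta>0$ or $\nu$ is infinite, $A$ is strictly increasing. Hence $\ell>0$ on $(-\infty,0)$, and (F1) gives the second condition in the definition of a good time.

Fix $r>0$, and let $y<0$ and $b>0$ be the level and the right end of the cut at distance $r$. We claim that
\begin{equation}\label{eq:moment}
\E[-y]\le5r.
\end{equation}
Let $\sigma=\inf\{\tau:A_\tau\ge r\}$. By~\eqref{eq:ellA}, and because $L_i\wedge R_i\le r$ whenever $\tau_i<\sigma$, we have
\[-y\le H_{\sigma-}+r-A_{\sigma-}\le r+\sum_{\tau_i\le\sigma}R_i\ind{L_i\wedge R_i\le r}.\]
For every $x>0$, symmetry and then concavity give
\[\int_0^xw\,\ind{w\wedge(x-w)\le r}\,\dd w=x\min(x/2,r)\le2\int_0^x\min(w,x-w,r)\,\dd w.\]
The compensation formula states that $\E[\sum_{\tau_i\le\sigma}f(L_i,R_i)]=\E[\sigma]\int f\,\dd\nu$ for every $f\ge0$. Therefore
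\[\E\Bigl[\sum_{\tau_i\le\sigma}R_i\ind{L_i\wedge R_i\le r}\Bigr]\le2\,\E\Bigl[\sum_{\tau_i\le\sigma}\min(L_i,R_i,r)\Bigr]\le2\,\E[A_{\sigma-}+r]\le4r,\]
which proves~\eqref{eq:moment}.

Finally $b\le T_{-y}$, and $y$ is independent of $(X_t)_{t\ge0}$. Markov's inequality and (F2) yield
\[\P\bigl(b>1/\psi(\lambda)\bigr)\le2\,\E\bigl[1-\e^{-\psi(\lambda)T_{-y}}\bigr]=2\,\E[1-\e^{\lambda y}]\le10\lambda r.\]
Take $r=2^{-k}$ and $\lambda=2^k/k^2$, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{From cuts to distances in the map}\label{ssec:map}

The next lemma is deterministic, once the almost sure convergences of Section~\ref{sec:def} are in force.

\begin{lem}\label{lem:cactus}
Let $(a,b)$ be the cut at some distance $r$ from $u$. Then $D(u,t)\ge Z_u-\max(Z_a,Z_b)$ for every $t>b$.
\end{lem}

\begin{proof}
By continuity we may assume that $t<1$. In this proof only, write $a_n,u_n,b_n,t_n$ for the integer parts of $na,nu,nb,nt$. Let $I_n=[a_n,b_n]$, which contains $u_n$ but not $t_n$ for $n$ large. We claim that a geodesic of $M^n$ from $u_n$ to $t_n$ visits a vertex $x_n$ which
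\begin{itemize}
\item[(i)] either has label at most $\max(Z^n_{a_n},Z^n_{b_n})$,
\item[(ii)] or has both a corner $i_n\in I_n$ and a corner $j_n\notin I_n$.
\end{itemize}
Indeed, $v_*$ satisfies (i). If the geodesic avoids $v_*$ and all vertices of type (ii), then one of its edges joins a corner $i$ to its successor $j$, with exactly one of the two in $I_n$. The cyclic interval from $i$ to $j$ then contains $a_n$ or $b_n$, and $j$ has the smallest label in this interval. So the vertex of $j$ satisfies~(i).

Since the labels are $1$-Lipschitz, $D^n(u_n,t_n)$ is at least $Z^n_{u_n}$ minus the label of $x_n$. If (i) occurs for infinitely many $n$, the lemma follows. Otherwise, extract a subsequence along which $i_n/n\to v\in[a,b]$, $j_n/n\to w\notin(a,b)$ and $W^n_{i_n}/c_n\to h$. Then $D(u,t)\ge Z_u-Z_v$, and it remains to show that $v\in\{a,b\}$.

Suppose that $a<v<b$. By property (a) of the coding and the Skorokhod convergence,
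\[h\in\{Y_{v-},Y_v\}\cap\{Y_{w-},Y_w\},\qquad\text{and}\qquad Y\ge h\ \text{ strictly between $v$ and $w$}.\]
In particular $h\ge Y_{v-}>y$ by~\eqref{eq:gb}. As $Y_{g-}\le y$ and $Y_{b-}=y$, we can have neither $w<g$ nor $w\ge b$. Thus $w\in[g,a]$, and $h=Y_g$ if $w=g$. It follows that $h\ge m_g^a=Y_a$. On the other hand, $Y\ge h$ on $[a,v)$ by right-continuity. Hence $Y_a=h>y$, which forces $z>0$, and $Y\ge Y_a$ on $[a,v)$, which then contradicts the definition of $a$.
\end{proof}

It remains to find cuts with low labels. This is the role of the following statement.

\begin{lem}\label{lem:gauss}
Let $(\xi_k,\xi'_k)_{k\ge k_0}$ be a centred Gaussian family with variances in $[1/3,1]$. Suppose that the covariance of any variable of index $j$ with any variable of index $k$ lies in $[0,2^{-|j-k|/2}]$. Then almost surely, for every $k$ large enough, there exists $j\in[k,k+\sqrt k]$ such that $\min(\xi_j,\xi'_j)>1$.
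\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Condition on $Y$ and fix a good time $u$. For $k$ large, every $t$ as in the statement exceeds $b_k$, so $d(u,t)\ge2^{-k}$ by Lemma~\ref{lem:cut}. Next set
\[\xi_k=2^{k/2}(Z_u-Z_{a_k})\qquad\text{and}\qquad\xi'_k=2^{k/2}(Z_u-Z_{b_k}).\]
Since $d(u,a_k)=d(u,b_k)=2^{-k}$, the bounds~\eqref{eq:rho} and~\eqref{eq:cov} show that Lemma~\ref{lem:gauss} applies. So almost surely, for every $k$ large enough, there exists $j\in[k,k+\sqrt k]$ with $Z_u-\max(Z_{a_j},Z_{b_j})>2^{-j/2}$. As $t>b_k\ge b_j$, Lemma~\ref{lem:cactus} gives $D(u,t)\ge2^{-(k+\sqrt k)/2}$. Lemma~\ref{lem:good} and Fubini's theorem complete the proof.
\end{proof}

\subsection{Proof of the Gaussian lemma}\label{ssec:gauss}

We use the Gaussian concentration inequality~\cite[Theorem~5.6]{BLM13}: if $F$ is a $c$-Lipschitz function of a standard Gaussian vector, then $\P(F\le\E[F]-x)\le\exp(-x^2/(2c^2))$ for every $x>0$.

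\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Let $I$ be the set of integers in $[k,k+\sqrt k]$, let $N\ge\sqrt k$ be its cardinality, and put
\[F=\sum_{j\in I}\bigl(\min(\xi_j,\xi'_j)-1\bigr)^+.\]
The variables $\xi_j$ and $\xi'_j$ are nonnegatively correlated, so Slepian's inequality~\cite{Sle62} gives
\[\P(\xi_j\ge2,\ \xi'_j\ge2)\ge\P(\xi_j\ge2)\,\P(\xi'_j\ge2)\ge p\]
for a universal constant $p>0$. Hence $\E[F]\ge pN$.

By the Cauchy--Schwarz inequality, $F$ is a $\sqrt N$-Lipschitz function of the vector $(\xi_j,\xi'_j)_{j\in I}$. The covariance matrix $\Sigma$ of this vector has nonnegative entries and row sums at most $2\sum_{i\in\mathbb Z}2^{-|i|/2}<12$, so its operator norm is at most $12$. Writing the vector as $\Sigma^{1/2}$ times a standard Gaussian vector, we see that $F$ is a $\sqrt{12N}$-Lipschitz function of the latter. Therefore
\[\P(F=0)\le\exp(-p^2N/24)\le\exp(-p^2\sqrt k/24),\]
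which is summable in $k$.
\end{proof}

\section{Computing the dimensions}\label{sec:dim}

\subsection{Coverings}

\begin{prop}\label{prop:upper}
Almost surely, for every $k$ large enough, $[0,1]$ is the union of at most $k^2\psi(2^k)$ intervals, each with $d$-diameter at most $4\cdot2^{-k}$ and $D$-diameter at most $k\,2^{-k/2}$.
\end{prop}

We use Dudley's theorem~\cite{Dud73}, see also~\cite[Theorem~1.3.5]{AT07}, in the following form. Let $Z$ be a separable centred Gaussian process whose index set can be covered by $\varepsilon^{-O(1)}$ balls of radius $\varepsilon$ for the $L^2$ pseudo-distance, as $\varepsilon\to0$. Then almost surely, the supremum of $|Z_s-Z_t|$ over the pairs at $L^2$ distance at most $\varepsilon$ is $O(\varepsilon\sqrt{\log(1/\varepsilon)})$.

\begin{proof}
Let $r=2^{-k}$. Set $\theta_0=0$ and $\theta_{i+1}=\inf\{t>\theta_i:|X_t-X_{\theta_i}|>r\}$. The function $\phi(x)=\e^{-x/r}-1+x/r$ is nonnegative and convex, and $\phi(x)\ge1/\e$ for $|x|\ge r$. Since $X$ is centred, $\phi(X_t)$ is a submartingale with mean $\e^{t\psi(1/r)}-1$. With $t_0=1/(10\psi(1/r))$, Doob's inequality gives
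\[\P(\theta_1\le t_0)\le\e\,(\e^{1/10}-1)<1/2.\]
The i.i.d.\ variables $\min(\theta_{i+1}-\theta_i,t_0)$ thus have mean at least $t_0/2$. For $N_k=\min\{i:\theta_i\ge1/2\}$, Wald's identity yields $\E[N_k]\,t_0/2\le1/2+t_0$, that is, $\E[N_k]\le2+10\psi(2^k)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $N_k\le k^2\psi(2^k)/3$ for every $k$ large enough.

By (T), for $k$ large we can then split $[0,1)$ into at most $k^2\psi(2^k)$ intervals $[s,t)$, on each of which the oscillation of $Y$ is at most $2r$. By Lemma~\ref{lem:formula}, their closures have $d$-diameter at most $4r$.

Now condition on $Y$. The $L^2$ pseudo-distance of $Z$ is $\sqrt\rho\le\sqrt d$, and its covering numbers grow polynomially since $\psi(\lambda)=O(\lambda^2)$. By Dudley's theorem, the oscillation of $Z$ on our intervals is $O(\sqrt k\,2^{-k/2})$, uniformly over the intervals. The bound on their $D$-diameter follows from~\eqref{eq:Dupper}.
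\end{proof}

\subsection{Fractal dimensions}

\begin{proof}[Proof of Theorems~\ref{thm:loop} and~\ref{thm:map}]
Let $(E,\delta,\kappa)$ stand for either $(\Loop,d,1)$ or $(M,D,2)$. Put $n_k=k^2\psi(2^k)$ and $n'_k=\psi(2^k/k^2)$. As $\psi$ is increasing, both $k^{-1}\log_2n_k$ and $k^{-1}\log_2n'_k$ have lower limit $\gamma$ and upper limit $\eta$. Since $\dim_H\le\diminf$ and $\dim_p\le\dimsup$, it suffices to bound the Minkowski dimensions from above and the other two from below.

By Proposition~\ref{prop:upper}, for $k$ large the space $E$ is covered by at most $n_k$ sets of diameter at most $2^{-k/\kappa+o(k)}$. Hence $\diminf E\le\kappa\gamma$ and $\dimsup E\le\kappa\eta$.

By Proposition~\ref{prop:lower}, there exist radii $\varepsilon_k=2^{-k/\kappa+o(k)}$, an integer $k_0$ and a set $Q\subset[0,1]$ of positive measure such that
\[\delta(u,t)\ge\varepsilon_k\qquad\text{whenever } u\in Q,\ k\ge k_0 \text{ and } t>u+1/n'_k.\]
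Let $\mu$ be the image in $E$ of the Lebesgue measure restricted to $Q$. Let $k\ge k_0$ and let $B\subset E$ be a closed set with $\diam B<\varepsilon_k$. Consider two times of $Q$ that are mapped into $B$. Applying the last display to the earlier one, we see that they differ by at most $1/n'_k$. Consequently,
\begin{equation}\label{eq:mass}
\mu(B)\le1/n'_k.
\end{equation}
For every $0<c<\kappa\gamma$, this shows that $\mu(B)\le(\diam B)^c$ as soon as $\diam B$ is small enough. The mass distribution principle gives $\dim_HE\ge\kappa\gamma$.

Finally, $\dim_pE$ is the infimum of $\sup_i\dimsup E_i$ over the countable coverings $(E_i)$ of $E$, see~\cite[Chapter~5]{Mat95}, and the sets $E_i$ may be taken closed. In any such covering, some $E_i$ has $\mu(E_i)>0$. By~\eqref{eq:mass}, at least $\mu(E_i)\,n'_k$ balls of radius $\varepsilon_k/3$ are needed to cover it. Thus $\dimsup E_i\ge\kappa\eta$, and so $\dim_pE\ge\kappa\eta$.
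\end{proof}

\end{document}
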